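\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Disjoint disks in Busemann \(G\)-spaces]{A short proof of the disjoint disks property for Busemann \(G\)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C70; Secondary 57N15, 57P05}
\keywords{Busemann \(G\)-space, disjoint disks property, geodesic cone, \(Z_2\)-set}

\begin{document}

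\begin{abstract}
We give a short proof of the theorem of Fujioka and Gu that a Busemann
\(G\)-space of finite dimension at least five has the disjoint disks
property. We show that truncated geodesic cones over arcs in the
intersection of two small spheres are \(Z_2\)-sets, and we use such cones
to fill the triangles of a finely triangulated disk. Beyond Thurston's
theorem that the space is a homology manifold, the topological tools are
the Mayer--Vietoris sequence in singular homology and the arcwise
connectedness of Peano continua.
\end{abstract}

\maketitle

\section{Introduction}

A \(G\)-space is a proper geodesic space in which short segments can be
prolonged, and in only one way. Busemann~\cite{Busemann} conjectured that
such a space is a topological manifold whenever its dimension is finite,
and he proved this in dimensions one and two. Krakus~\cite{Krakus} settled
dimension three and P.~Thurston~\cite{Thurston} dimension four. In higher
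dimensions the conjecture has been verified under extra hypotheses, for
example convexity of small balls~\cite{FGConvex}.

Without such hypotheses, one knows that a finite-dimensional \(G\)-space is
an ANR homology manifold~\cite{Thurston,BHR}. By the theorem of
Edwards~\cite{Edwards,DavermanBook}, the conjecture in dimensions at least
five therefore splits into two questions: whether the space is resolvable,
and whether it has the disjoint disks property (DDP). The second question,
raised by Halverson--Repov\v{s}~\cite{HR}, was recently answered by
Fujioka and Gu~\cite[Theorem~1.1]{FG}.

\begin{theorem}[Fujioka--Gu]\label{thm:main}
If \(X\) is a Busemann \(G\)-space and \(5\leq\dim X<\infty\), then \(X\)
has the disjoint disks property.
\end{theorem}

Their proof studies the levels of a distance function on a small sphere
\(L\). It first shows that the sublevel and superlevel sets are absolute
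retracts. Mitchell's boundary theorem~\cite{Mitchell} then makes each level
a homology manifold in the Borel--Moore sense, to which Bredon's comparison
and nonseparation theorems~\cite{Bredon} apply. An analysis of how loops
cross a level, together with a criterion of
Banakh--Cauty--Karassev~\cite{BCK}, yields the disjoint arc-disk property
for \(L\). Daverman's product theorem~\cite{Daverman} and a local-to-global
theorem of Banakh--Valov~\cite{BV} complete the argument.

The purpose of this note is to prove Theorem~\ref{thm:main} without any of
these results. We keep two geometric ideas from~\cite{FG}, and prove what
we need about them. One is the level-changing motion, which originates with
Krakus and Thurston. The other is the approximation of paths in \(L\) by
chains of arcs contained in levels. What changes is the topological
argument built on these ideas.

\subsection{Idea of the proof}

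Let \(L=S(c,r)\) be a small sphere, let \(p\in L\), and let \(h\) be the
distance from \(p\) on \(L\). The level-changing motion can push points of
\(L\) so as to increase \(h\) strictly, or so as to decrease it strictly.
The proof has three steps.

First, the motion shows that \(h\) has just one local maximum and one local
minimum. From this and the Mayer--Vietoris sequence we deduce that its
levels are arcwise connected. Nothing more about their topology is needed.

Second, let \(Z\) be a truncated cone from \(c\) over an arc in a level, and
let \(V\) be a small ball in \(X\) centered on \(Z\). Each point of
\(V\setminus Z\) can be pushed upward or downward without meeting \(Z\).
Thus \(V\setminus Z\) is the union of two open sets, each of which contracts
in the complement of \(Z\). Since \(Z\) is a cell of codimension at least
three, \(H_1(V\setminus Z)=0\). These two facts imply that all loops in
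\(V\setminus Z\) contract in the complement of \(Z\), and so disks can be
moved off \(Z\). This is where \(\dim X\geq5\) is used.

Third, we triangulate one of the two given disks and fill each triangle by
a thin collar and a cone over level arcs, taking a separate cone point for
each triangle. The other disk is moved off these cones. As the construction
takes place in \(X\) itself, no product theorem or local-to-global principle
is required.

\subsection{Conventions and basic terminology}

Open balls, closed balls and spheres are denoted by \(U(x,r)\), \(B(x,r)\)
and \(S(x,r)\). For distinct points, \(x\text{-}y\text{-}z\) means that
\(d(x,y)+d(y,z)=d(x,z)\). A metric space \(X\) is a \emph{\(G\)-space} if:
\begin{enumerate}[label=(\roman*)]
\item whenever \(x\neq z\), some \(y\) satisfies \(x\text{-}y\text{-}z\);
\item closed bounded sets are compact;
\item each point \(w\) is the center of a ball \(U(w,R)\) in which, for any
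distinct \(x,y\), there is \(z\) with \(x\text{-}y\text{-}z\);
\item \(x\text{-}y\text{-}z_1\), \(x\text{-}y\text{-}z_2\) and
\(d(y,z_1)=d(y,z_2)\) together imply \(z_1=z_2\).
\end{enumerate}
Such a space is geodesic. Let \(\rho(w)\) be the supremum of the radii \(R\)
in~(iii). The function \(\rho\) is either \(1\)-Lipschitz or identically
infinite~\cite[Lemma~3.2]{BHR}.

A metric space has the \emph{disjoint disks property} if any two maps of
the disk \(D^2\) into it can be uniformly approximated by maps with disjoint
images. Homology is singular, with integer coefficients. We use the
following two published results.

\begin{theorem}[\cite{Thurston}; {\cite[Theorem~3.16]{BHR}}]\label{thm:hm}
If \(X\) is a \(G\)-space of finite covering dimension \(n\), then
\(H_k(X,X\setminus\{x\})=0\) for all \(x\in X\) and \(k\neq n\).
\end{theorem}

\begin{theorem}[{\cite[Theorem~31.2]{Willard}}]\label{thm:peano}
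A compact, connected, locally connected metric space is arcwise connected.
\end{theorem}

From now on \(X\) is as in Theorem~\ref{thm:main}. In particular,
\begin{equation}\label{eq:local}
 H_k(X,X\setminus\{x\})=0\qquad(x\in X,\ k\leq4).
\end{equation}

\section{Small metric spheres and the level-changing motion}

We begin with standard consequences of the axioms; see
\cite{Busemann} and \cite[Section~3]{BHR}. If \(0<d(x,y)<\rho(x)\), there is
exactly one isometric embedding
\[
 \ell_{xy}\colon(-\rho(x),\rho(x))\longrightarrow X
 \quad\text{with}\quad \ell_{xy}(0)=x,\quad \ell_{xy}(d(x,y))=y.
\]
Indeed, by (iii) a segment from \(x\) to \(y\) can be prolonged in both
directions as long as its ends stay in \(U(x,\rho(x))\), and (iv) gives
uniqueness. By uniqueness and the Arzel\`a--Ascoli theorem, \(\ell_{xy}(t)\)
is continuous in \((x,y,t)\). In particular, the segment \([x,y]\) is unique
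and varies continuously with its ends. We call \(U(x,R)\) a \emph{small
ball} if \(R\leq\rho(x)\). A small ball contracts along segments to its
center.

Fix \(c\in X\) and \(r\) with
\begin{equation}\label{eq:radius}
 0<4r<\rho(c),
\end{equation}
and put \(L=S(c,r)\). The map \((z,u)\mapsto\ell_{cz}(u)\) defines
\emph{polar coordinates}
\[
 L\times(0,4r)\cong U(c,4r)\setminus\{c\},
\]
whose first component is the radial projection \(\pi(x)=\ell_{cx}(r)\).
It follows that the compact set \(L\) is locally path connected and that
\(\widetilde H_{k-1}(L)\cong H_k(X,X\setminus\{c\})\).
By~\eqref{eq:local}, \(L\) is connected and \(H_1(L)=0\).

For \(p\in L\), define \(h\colon L\to[0,2r]\) by \(h(z)=d(p,z)\). The value
\(0\) is taken only at \(p\), and by (iv) the value \(2r\) is taken only at
\(p^*=\ell_{cp}(-r)\). The next lemma is essentially \cite[Lemma~2.2]{FG}, a
two-sided version of inequalities of Krakus; see also
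\cite[Proposition~2.3 and Corollary~2.4]{Thurston}.

\begin{lemma}[level-changing motion]\label{lem:motion}
For \(z\in L\setminus\{p,p^*\}\) and \(|t|<\min\{r,h(z)\}\), put
\[
 T(z,t)=\pi\bigl(\ell_{pz}(h(z)+t)\bigr)\in L.
\]
Then \(T\) is continuous, \(T(z,0)=z\), and \(h(T(z,t))-h(z)\) has the same
sign as \(t\).
\end{lemma}

\begin{proof}
Since \(\rho(p)>3r\), the point \(w=\ell_{pz}(h(z)+t)\) exists. It satisfies
\(d(z,w)=|t|<r\), so \(\pi(w)\) is defined. The first two assertions are now
clear. For \(t\neq0\) we have
\[
 d(w,\pi(w))=|d(c,w)-d(c,z)|\leq|t|.
\]
In case of equality, \(w\text{-}z\text{-}c\) or \(z\text{-}w\text{-}c\), and
(iv) gives \(c=\ell_{pz}(h(z)\pm r)\). Then \(r=d(p,c)=|h(z)\pm r|\), which
is impossible for \(0<h(z)<2r\). Hence \(d(w,\pi(w))<|t|\). As
\(d(p,w)=h(z)+t\), the last assertion follows from the triangle inequality.
\end{proof}

\section{Consequences of the Mayer--Vietoris sequence}

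This section collects three elementary lemmas. The first two hold in any
topological space.

\begin{lemma}\label{lem:mv}
Let \(W\) be the union of open sets \(W_+\) and \(W_-\). Let
\(\gamma=\gamma_1\cdots\gamma_m\), with \(m\) even, be a loop composed of
paths lying alternately in \(W_+\) and \(W_-\), and let \(x_i\) be the
initial point of \(\gamma_i\). If \(\gamma\) is null-homologous in \(W\),
then a path in \(W_+\cap W_-\) joins \(x_1\) to \(x_j\) for some \(j\neq1\).
\end{lemma}

\begin{proof}
The connecting homomorphism \(H_1(W)\to H_0(W_+\cap W_-)\) sends
\([\gamma]=0\) to \(\pm\sum_i(-1)^i[x_i]\). The target is free on the path
components, so the term \([x_1]\) must cancel against another term.
\end{proof}

\begin{lemma}\label{lem:two-sets}
Let \(W\subset Y\) be the union of relatively open sets \(W_+\) and \(W_-\),
and suppose that \(H_1(W)=0\). If all loops in \(W_+\) and all loops in
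\(W_-\) are null-homotopic in \(Y\), then so are all loops in \(W\).
\end{lemma}

\begin{proof}
Write a loop in \(W\) as \(\gamma=\gamma_1\cdots\gamma_m\), with each piece
in \(W_+\) or in \(W_-\), and use induction on \(m\). The case \(m=1\) is the
hypothesis. If two cyclically consecutive pieces lie in the same set, merge
them. Otherwise the pieces alternate, and Lemma~\ref{lem:mv} gives a path
\(\beta\) in \(W_+\cap W_-\) from \(x_1\) to \(x_j\), where \(2\leq j\leq m\).
Then
\[
 \gamma\simeq(\gamma_1\cdots\gamma_{j-1}\beta^{-1})\,
             (\beta\gamma_j\cdots\gamma_m).
\]
After \(\beta^{-1}\) and \(\beta\) are merged with adjacent pieces, both
loops on the right have fewer than \(m\) pieces.
\end{proof}

The third lemma is a special case of Alexander duality. We prove it by the
bisection argument familiar from the Jordan--Brouwer theorem
\cite[Proposition~2B.1]{Hatcher}.

\begin{lemma}\label{lem:cell}
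Let \(Z\subset X\) be homeomorphic to \([0,1]^q\), and let \(V\subset X\) be
open. Then \(H_k(V,V\setminus Z)=0\) whenever \(k+q\leq4\). In particular,
if \(q\leq2\) and \(V\) is a small ball, then \(V\setminus Z\) is nonempty
and path connected, and \(H_1(V\setminus Z)=0\).
\end{lemma}

\begin{proof}
For \(q=0\), use \eqref{eq:local} and excision. For \(q>0\), cut \(Z\) into
halves \(Z'\) and \(Z''\) meeting in a \((q-1)\)-cube. In the exact sequence
\[
 H_{k+1}(V,V\setminus(Z'\cap Z''))\to H_k(V,V\setminus Z)
 \to H_k(V,V\setminus Z')\oplus H_k(V,V\setminus Z''),
\]
the first group vanishes by induction on \(q\). So a nonzero class in
\(H_k(V,V\setminus Z)\) remains nonzero for one of the halves. Halving the
coordinates in turn, we find nested cubes \(Z_j\), shrinking to a point
\(z\), such that the class is nonzero in every \(H_k(V,V\setminus Z_j)\).
Singular chains have compact support, so the direct limit of these groups
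is \(H_k(V,V\setminus\{z\})=0\). This is a contradiction.

The last assertion follows from the cases \(k=0,1,2\) and the exact sequence
of the pair, since a small ball is contractible.
\end{proof}

\section{Connectedness of the distance levels}

We return to the function \(h=d(p,\cdot)\) on \(L\), and write
\(E_s=h^{-1}(s)\). The following proposition was obtained in
\cite[Lemma~3.4]{FG} from the homology manifold structure of \(E_s\). Here
it comes directly from Lemmas~\ref{lem:motion} and~\ref{lem:mv}.

\begin{proposition}\label{prop:level}
If \(0<s<2r\), then \(E_s\) is arcwise connected.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:peano}, it suffices to show that \(E_s\) is connected
and locally connected. Both properties rest on the following observation.

\smallskip\noindent
\((*)\) \emph{Let \(K\subset L\) be compact. Suppose that \(x,y\in E_s\) are
joined by a path \(\alpha_+\) in \(K\cap\{h\geq s\}\) and by a path
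\(\alpha_-\) in \(K\cap\{h\leq s\}\), and that \(\alpha_+\alpha_-^{-1}\) is
null-homologous in \(K\). Then \(x\) and \(y\) lie in one component of
\(K\cap E_s\).}
\smallskip

To see this, let \(\delta>0\) and apply Lemma~\ref{lem:mv}, with \(m=2\), to
the cover of \(K\) by \(K\cap\{h>s-\delta\}\) and \(K\cap\{h<s+\delta\}\).
It shows that the component of \(x\) in \(K\cap\{|h-s|\leq\delta\}\) contains
\(y\). These components are nested continua, so their intersection over all
\(\delta>0\) is a continuum in \(K\cap E_s\) containing \(x\) and \(y\).

We now prove connectedness. Let \(\Omega\) be a component of \(\{h>s\}\); it
is open and path connected. The maximum of \(h\) on \(\overline\Omega\)
exceeds \(s\), so it is attained in \(\Omega\). By Lemma~\ref{lem:motion},
the only local maximum of \(h\) is \(p^*\). Thus \(p^*\in\Omega\), and
\(\{h>s\}\) is path connected. Likewise every component of \(\{h<s\}\)
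contains \(p\), so \(\{h<s\}\) is path connected. The paths \(T(x,\cdot)\)
lead from any \(x\in E_s\) immediately into both sets. Hence any two points
of \(E_s\) are joined by paths \(\alpha_\pm\) as in \((*)\), with \(K=L\).
Since \(H_1(L)=0\), the level \(E_s\) is connected.

For local connectedness, let \(U\subset L\) be open and \(x\in U\cap E_s\).
Choose \(\tau>0\), and then a path-connected neighborhood \(V\) of \(x\) in
\(L\), so small that
\[
 T(V\times[-\tau,\tau])\subset U,\qquad
 h(T(z,-\tau))<s<h(T(z,\tau))\quad(z\in V).
\]
Given \(y\in V\cap E_s\), take a path \(\beta\) in \(V\) from \(x\) to \(y\),
and consider the singular rectangle \((v,t)\mapsto T(\beta(v),t)\), where
\(0\leq v\leq1\) and \(|t|\leq\tau\). By Lemma~\ref{lem:motion}, the upper
and lower halves of its boundary are paths from \(x\) to \(y\) in
\(\{h\geq s\}\) and \(\{h\leq s\}\), respectively. Apply \((*)\) with \(K\)
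the image of the rectangle. We conclude that the component of \(x\) in
\(U\cap E_s\) contains \(V\cap E_s\). So components of open subsets of
\(E_s\) are open in \(E_s\).
\end{proof}

\begin{definition}
A \emph{level arc} in \(L\) is an arc or a single point contained in
\(L\cap S(p,s)\) for some \(p\in L\) and some \(0<s<2r\).
\end{definition}

Every point \(z\in L\) is a level arc, because \(d(z,\cdot)\) takes the value
\(r\) on the connected set \(L\). The next statement and its proof are taken
from \cite[Lemma~5.1 and Corollary~5.2]{FG}.

\begin{corollary}\label{cor:approx}
Any path in \(L\) can be uniformly approximated, keeping its endpoints, by a
path contained in a finite union of level arcs.
\end{corollary}

\begin{proof}
Let \(0<\delta<2r\), and cut the path into subpaths of diameter less than
\(\delta\). Consider a subpath with ends \(x\) and \(y\). If \(x=y\), replace
it by the constant path. Otherwise the intermediate value theorem gives a
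point \(p\) on it with \(d(p,x)=d(p,y)=s\), where \(0<s<\delta\). By
Proposition~\ref{prop:level}, we may replace it by an arc from \(x\) to \(y\)
in \(L\cap S(p,s)\). Each point moves by less than \(2\delta\).
\end{proof}

\section{Cones over level arcs}

We next show that disks can be moved off cones over level arcs. The idea of
contracting loops by pushing them to the two sides of a level is that of
\cite[Section~4]{FG}; compare the treatment of subsets of a slice of a
product in~\cite{Daverman}. Lemma~\ref{lem:two-sets} lets us carry it out
with no information about the complement of an arc in its level, and with no
control on how a loop crosses the level.

\begin{definition}
A \emph{level cone} is a subset of \(X\) given in polar coordinates by
\(A\times[a,r]\), where \(c\) and \(r\) satisfy \eqref{eq:radius}, \(A\) is a
level arc in \(S(c,r)\), and \(0<a<r\).
\end{definition}

A level cone is a cell of dimension one or two, so Lemma~\ref{lem:cell}
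applies to it.

\begin{proposition}\label{prop:loops}
Let \(Z\) be a level cone, let \(x\in X\), and let \(U\) be an open
neighborhood of \(x\). There is a small ball \(V\subset U\) centered at \(x\)
such that every loop in \(V\setminus Z\) is null-homotopic in
\(U\setminus Z\).
\end{proposition}

\begin{proof}
If \(x\notin Z\), take any small ball about \(x\) in \(U\setminus Z\). So let
\(x\in Z=A\times[a,r]\), where \(A\subset L\cap S(p,s)\). Using polar
coordinates, set
\[
 \hat h(z,u)=h(z),\qquad \hat T\bigl((z,u),t\bigr)=(T(z,t),u).
\]
Then \(\hat h=s\) on \(Z\), and \(\hat h(\hat T(y,t))-\hat h(y)\) has the sign
of \(t\).

Choose \(\tau>0\) so that \(\hat T(x,t)\) is defined and lies in \(U\) for
\(|t|\leq\tau\). The points \(\hat T(x,\pm\tau)\) are not in \(Z\), so they are
the centers of small balls \(B_\pm\subset U\setminus Z\). By continuity there
is a small ball \(V\) about \(x\) with
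\[
 \hat T(V\times[-\tau,\tau])\subset U,\qquad
 \hat T(V\times\{\pm\tau\})\subset B_\pm.
\]
Define
\[
 W_\pm=\{y\in V:\hat T(y,\pm t)\notin Z\text{ for all }t\in[0,\tau]\}.
\]
These are open subsets of \(V\setminus Z\), because \(Z\) is closed and
\([0,\tau]\) is compact. They cover \(V\setminus Z\): a point
\(y\in V\setminus Z\) belongs to \(W_+\) if \(\hat h(y)\geq s\), and to \(W_-\)
if \(\hat h(y)\leq s\). Within \(U\setminus Z\), the motion \(\hat T\) carries
any loop in \(W_\pm\) into the contractible set \(B_\pm\). Finally,
\(H_1(V\setminus Z)=0\) by Lemma~\ref{lem:cell}. Now apply
Lemma~\ref{lem:two-sets} with \(W=V\setminus Z\) and \(Y=U\setminus Z\).
\end{proof}

Call a compact set \(Z\subset X\) a \emph{\(Z_2\)-set} if every map
\(D^2\to X\) can be uniformly approximated by maps into \(X\setminus Z\).
Such a set has empty interior, and its closed subsets are \(Z_2\)-sets. A
finite union of \(Z_2\)-sets is a \(Z_2\)-set, since a disk that misses a
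compact set continues to miss it after a sufficiently small move. The proof
of the next theorem is the usual extension over skeleta.

\begin{theorem}\label{thm:cone}
Every level cone \(Z\) is a \(Z_2\)-set.
\end{theorem}

\begin{proof}
Let \(g\colon D^2\to X\) and \(\varepsilon>0\). For \(x\in g(D^2)\), let
\(V_x\) be the ball given by Proposition~\ref{prop:loops} for
\(U_x=U(x,\varepsilon/2)\). By compactness there is \(\lambda>0\) such that,
for each \(y\in g(D^2)\), the ball \(U(y,3\lambda)\) is small and lies in some
\(V_x\). Triangulate \(D^2\) so that the \(g\)-image of each triangle has
diameter less than \(\lambda\).

By Lemma~\ref{lem:cell}, we can choose
\(g'(v)\in U(g(v),\lambda)\setminus Z\) for each vertex \(v\), and then extend
\(g'\) over each edge \(vw\) by a path in \(U(g(v),2\lambda)\setminus Z\). If
\(\sigma\) is a triangle with a vertex \(v\), then
\[
 g(\sigma)\cup g'(\partial\sigma)\subset U(g(v),3\lambda)\subset V_x
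\]
for some \(x\). Hence \(g'\) extends to a map of \(\sigma\) into
\(U_x\setminus Z\). The resulting map misses \(Z\) and is
\(\varepsilon\)-close to \(g\).
\end{proof}

\begin{corollary}\label{cor:segment}
Every segment \([x,y]\) with \(9\,d(x,y)<\rho(x)\) is a \(Z_2\)-set. In
particular, so is every point.
\end{corollary}

\begin{proof}
If \(a=d(x,y)>0\), put \(c=\ell_{xy}(-a)\) and \(r=2a\). Then \(\rho(c)>4r\),
and \([x,y]\) is the level cone \(\{y\}\times[a,r]\). Every point is an end of
such a segment.
\end{proof}

\section{From cones to the disjoint disks property}

We can now separate two disks. The edges and cone points of the first disk
are chosen first, and the second disk is moved off them. This leaves room to
replace the boundary of each triangle by a loop whose cone is made of level
cones away from the cone point.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(f,g\colon D^2\to X\) and \(\varepsilon>0\). Choose \(r>0\) with
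\(2r<\varepsilon\) and \(5r<\rho\) on \(f(D^2)\). Triangulate \(D^2\) so that
\(\operatorname{diam}f(\sigma)<r/3\) for each triangle \(\sigma\). Define
\(f'\) on the \(1\)-skeleton by mapping each edge \(vw\) onto the segment
\([f(v),f(w)]\). By Corollary~\ref{cor:segment}, its image \(\Gamma\) is a
\(Z_2\)-set. In particular \(\Gamma\) has empty interior, so for each triangle
\(\sigma\) we can pick a point \(c_\sigma\notin\Gamma\) at distance less than
\(r/3\) from the image of a vertex of \(\sigma\). Then
\[
 4r<\rho(c_\sigma),\qquad
 f(\sigma)\cup f'(\partial\sigma)\subset U(c_\sigma,r).
\]
By Corollary~\ref{cor:segment} again, there is a map \(g_1\), within
\(\varepsilon/2\) of \(g\), whose image \(G\) misses \(\Gamma\) and all the
points \(c_\sigma\).

Fix \(\sigma\), and write the loop \(f'|_{\partial\sigma}\) as \((\theta,u)\)
in polar coordinates about \(c_\sigma\). By Corollary~\ref{cor:approx},
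approximate \(\theta\) by a loop \(\theta'\) contained in a union of level
arcs \(A_1,\dots,A_N\subset S(c_\sigma,r)\). Make the approximation so close
that the segments joining corresponding points of \((\theta,u)\) and
\((\theta',u)\) lie in the open set \(U(c_\sigma,r)\setminus G\). Use these
segments to extend \(f'\) over a closed collar of \(\partial\sigma\) in
\(\sigma\). Extend it over the rest of \(\sigma\) by the segments from
\((\theta',u)\) to \(c_\sigma\).

This defines \(f'\) on \(D^2\). Since \(f(\sigma)\) and \(f'(\sigma)\) both lie
in \(U(c_\sigma,r)\), the map \(f'\) is \(\varepsilon\)-close to \(f\). For
each \(\sigma\), choose \(0<a<r\) with \(B(c_\sigma,a)\cap G=\varnothing\).
Then \(f'(\sigma)\) is covered by the image of the collar, the ball
\(B(c_\sigma,a)\), and the level cones \(A_i\times[a,r]\). The first two sets
are compact and miss \(G\). Taking the union over all triangles, we obtain
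\[
 f'(D^2)\subset P\cup Z,
\]
where \(P\) is a compact set disjoint from \(G\) and \(Z\) is a finite union
of level cones. By Theorem~\ref{thm:cone}, there is a map \(g'\) missing \(Z\)
whose distance from \(g_1\) is less than both \(\varepsilon/2\) and
\(\operatorname{dist}(P,G)\). Then \(g'\) is \(\varepsilon\)-close to \(g\), and
\(f'(D^2)\cap g'(D^2)=\varnothing\).
\end{proof}

\begin{remark}
The dimension hypothesis entered only through \eqref{eq:local}. Thus any
\(G\)-space whose local homology vanishes in degrees at most four has DDP.
\end{remark}

\begin{remark}
The disjoint arc-disk property of \(L\), proved in \cite[Theorem~5.4]{FG},
also follows. Given a path and a map \(g\colon D^2\to L\), move the path into
a finite union \(A\) of level arcs by Corollary~\ref{cor:approx}. Move the
disk \((g,r/2)\) slightly off \(A\times[r/4,r]\) by Theorem~\ref{thm:cone}.
Its radial projection to \(L\) is close to \(g\) and misses \(A\).
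\end{remark}

\begin{thebibliography}{99}

\bibitem{BCK}
T.~Banakh, R.~Cauty, and A.~Karassev,
\emph{Homotopical and homological \(Z_n\)-sets},
Topology Proc. \textbf{38} (2011), 29--82.

\bibitem{BV}
T.~Banakh and V.~Valov,
\emph{General position properties in fiberwise geometric topology},
Dissertationes Math. \textbf{491} (2013).

\bibitem{BHR}
V.~N. Berestovski\u{\i}, D.~M. Halverson, and D.~Repov\v{s},
\emph{Locally \(G\)-homogeneous Busemann \(G\)-spaces},
Differential Geom. Appl. \textbf{29} (2011), 299--318; arXiv:1105.1439.

\bibitem{Bredon}
G.~E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{Busemann}
H.~Busemann, \emph{The Geometry of Geodesics}, Academic Press, 1955.

\bibitem{Daverman}
R.~J. Daverman, \emph{Detecting the disjoint disks property},
Pacific J. Math. \textbf{93} (1981), 277--298.

\bibitem{DavermanBook}
R.~J. Daverman, \emph{Decompositions of Manifolds}, Academic Press, 1986.

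\bibitem{Edwards}
R.~D. Edwards, \emph{The topology of manifolds and cell-like maps},
Proceedings of the International Congress of Mathematicians
(Helsinki, 1978), 111--127.

\bibitem{FGConvex}
T.~Fujioka and S.~Gu, \emph{Busemann \(G\)-spaces with convex balls},
arXiv:2608.20800.

\bibitem{FG}
T.~Fujioka and S.~Gu,
\emph{The disjoint disks property for Busemann \(G\)-spaces},
arXiv preprint, September 2026.

\bibitem{HR}
D.~M. Halverson and D.~Repov\v{s},
\emph{The Bing--Borsuk and the Busemann conjectures},
Math. Commun. \textbf{13} (2008), 163--184; arXiv:0811.0886.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Krakus}
B.~Krakus, \emph{Any \(3\)-dimensional \(G\)-space is a manifold},
Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.
\textbf{16} (1968), 737--740.

\bibitem{Mitchell}
W.~J.~R. Mitchell, \emph{Defining the boundary of a homology manifold},
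Proc. Amer. Math. Soc. \textbf{110} (1990), 509--513.

\bibitem{Thurston}
P.~Thurston, \emph{\(4\)-dimensional Busemann \(G\)-spaces are \(4\)-manifolds},
Differential Geom. Appl. \textbf{6} (1996), 245--270.

\bibitem{Willard}
S.~Willard, \emph{General Topology}, Addison-Wesley, 1970.

\end{thebibliography}

\end{document}
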